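\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introQ}[introthm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
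\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bas}{\mathrm{bas}}

\title{The Atiyah class of DG manifolds of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Atiyah class of a $\ZZ$-graded DG manifold $(\cM,Q)$ vanishes, with no restriction on the amplitude. The class vanishes locally if and only if $Q$, viewed as a section of $T[1]\cM$, meets the zero section cleanly, and this happens if and only if $Q$ is locally linear. We prove that the class is invariant under weak equivalences. A clean DG manifold is weakly equivalent to one built on a foliation of its zero locus, and what remains of its Atiyah class is a finite sequence of obstructions beginning with Molino's class. As an application, we characterise the Lie algebroids with vanishing Atiyah class. For a Poisson manifold fibred by compact symplectic leaves with $b_2=1$, the class vanishes precisely when the symplectic area is a Morse--Bott function.
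\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A DG manifold is a $\ZZ$-graded manifold $\cM$ together with a vector field $Q$ of degree $+1$ whose square is zero. Its Atiyah class $\alpha_{\cM}$ is the obstruction to finding an affine connection preserved by $Q$. The class is modelled on a construction of Atiyah \cite{At}, and its theory was developed by Lyakhovich, Mosman and Sharapov \cite{LMS} and by Mehta, Sti\'enon and Xu \cite{MSX}. It gives the binary bracket of the Kapranov $L_\infty[1]$ algebra of vector fields \cite{SSX}, and the Todd class in the Duflo--Kontsevich theorems for DG manifolds is built from it \cite{LSX}.

The geometric content of this class is known in several families, and the answers look unrelated.
\begin{itemize}
\item For a Lie algebra $\mathfrak g$, the Atiyah class of $\mathfrak g[1]$ is the Lie bracket \cite{MSX}.
\item For a regular foliation $F$, the Atiyah class of $F[1]$ is Molino's obstruction to a projectable connection \cite{Mol,CXX}.
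\item For a section $s$ of a vector bundle $E$, Seol \cite{Seol} proved that the Atiyah class of $(E[-1],\iota_s)$ vanishes if and only if $s$ meets the zero section cleanly.
\end{itemize}
Seol asks for an extension of his theorem to higher positive amplitude, and whether the class is invariant under weak equivalences. The DG manifolds of Lie theory have negative amplitude, and those of the BV and BRST formalisms have coordinates of both signs. We therefore pose the problem for all of them at once.

\begin{introQ}
Which DG manifolds, of any amplitude, have vanishing Atiyah class?
\end{introQ}

The answer has a local part and a global part. Regard $Q$ as a section of $T[1]\cM$. Its intersection with the zero section is defined by the ideal generated by all functions $Qf$. We call $Q$ \emph{clean} if this ideal defines a graded submanifold. Let $Z$ be the set of points of the base manifold at which $Q$ vanishes.

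\begin{introthm}[Theorem~\ref{thm:local}]\label{thm:B}
Let $(\cM,Q)$ be a DG manifold and let $p\in Z$. The following are equivalent: the Atiyah class vanishes near $p$; the vector field $Q$ is clean near $p$; the vector field $Q$ is linear in some coordinates centred at $p$.
\end{introthm}

For $(E[-1],\iota_s)$ cleanness is Seol's condition, for $\mathfrak g[1]$ it says that $\mathfrak g$ is abelian, and for a regular foliation it always holds. To pass from local to global we use invariance under weak equivalences, in a sense that also allows contractible orbit directions to be collapsed.

\begin{introthm}[Theorem~\ref{thm:invariance}]\label{thm:C}
In every amplitude, a weak equivalence of DG manifolds preserves the cohomology of all DG vector bundles, and it identifies the Atiyah classes.
\end{introthm}

If $Q$ is clean, then $Z$ is a manifold with a foliation $F$ whose local leaf spaces are graded manifolds. Let $\cH^j$ be the sheaf on $Z$ of symmetric $(1,2)$-tensors of degree $j$ on these leaf spaces.

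\begin{introthm}[Theorem~\ref{thm:global}]\label{thm:D}
The Atiyah class of $(\cM,Q)$ vanishes if and only if $Q$ is clean and successive obstructions $o_1,\dots,o_{\dim Z}$ vanish, where $o_k$ lies in a subquotient of $H^k(Z;\cH^{1-k})$. The class $o_1$ is the obstruction to a projectable connection on the graded leaf spaces. If $F=0$, cleanness alone suffices.
\end{introthm}

Theorem~\ref{thm:C} and the case $F=0$ of Theorem~\ref{thm:D} answer the two questions of \cite{Seol}. The obstructions $o_k$ with $k\geq2$ appear in none of the three families above, and each of them can be the first non-zero one (Example~\ref{ex:sphere}). We compute them when the tangent complex has cohomology only in degree $0$ and in one negative degree. This covers all Lie algebroids.

\begin{introthm}[Theorem~\ref{thm:algebroid}]\label{thm:E}
Let $A$ be a Lie algebroid. The Atiyah class of $A[1]$ vanishes if and only if the anchor has locally constant rank, its kernel $K$ is abelian, and the extension class $[\omega]\in H^2(F;K)$ is annihilated by the Hessian of some projectable connection.
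\end{introthm}

The last condition is a second order equation for the periods of $\omega$. When the leaves are the fibres of an $S^2$-bundle, it says that the period section meets the zero section cleanly (Corollary~\ref{cor:period}). Seol's criterion thus governs a global obstruction in negative amplitude as well.

We now indicate the closest earlier work. Seol, Sti\'enon and Xu \cite{SSX} related the Atiyah class to formal exponential maps. Bandiera \cite{Ban}, and Seol and Wang \cite{SW}, gave criteria for linearising a formal vector field at a point. Taylor series do not suffice for Theorem~\ref{thm:B}, as the section $s(x)=e^{-1/x^2}$ shows. Like Seol's, our proof rests on uniqueness for a linear differential equation; here it is the Jacobi equation. Lemma~\ref{lem:split} belongs to a family of splitting theorems \cite{Vai,KLS,GR,AT}, and we prove it by the method of Euler-like vector fields \cite{BLM}. The foliation of the zero locus is discussed in \cite{Vor}. In positive amplitude, Behrend, Liao and Xu proved that weak equivalences are quasi-isomorphisms \cite{BLX2}. Weak equivalences of DG vector bundles are also studied in \cite{CJ}.

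Two problems remain. We describe $o_k$ in general through a spectral sequence, and give a closed formula only in the situation of Section~\ref{sec:algebroid}. Also, Theorem~\ref{thm:B} fails for complex-valued $Q$, where the Atiyah class detects non-integrability (Remark~\ref{rem:complex}). It would be interesting to know what replaces cleanness in that setting.

\subsection*{Notations and conventions}
The base field is $\RR$, except in Remark~\ref{rem:complex}. Manifolds are finite-dimensional, Hausdorff and second countable, and their components may have different dimensions. Functions on graded manifolds are formal power series in the coordinates of non-zero degree, as in \cite{MSX,SSX,Vys}. In purely positive or purely negative amplitude, homogeneous series are polynomials, so this agrees with \cite{Seol}. Affine connections are torsion-free, and \emph{invariant} means preserved by $Q$. For a vector bundle $\cE$, we use the same symbol for its sheaf of sections, $\cE_p$ for the stalk at $p$, and $\cE|_p$ for the fibre.

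\section{Background on DG manifolds}\label{sec:background}

Let $\cM=(M,\cA)$ be a graded manifold. We use the following foundational facts, for which we refer to \cite{Vys}. Morphisms and vector fields are determined by their values on coordinates. The inverse function theorem holds, and partitions of unity exist. Finally, $\cM$ is non-canonically isomorphic to a graded vector bundle $\bigoplus_{j\ne0}E^j[-j]$ over $M$.

A function of non-zero degree has value $0$ at every point of $M$. A matrix of functions representing a map of degree $0$ is invertible near $p$ if its value at $p$ is invertible. We write $T_p\cM=\bigoplus_jT^j_p$, so that $T^0_p=T_pM$ and coordinates of degree $-j$ are dual to $T^j_p$.

\begin{lemma}\label{lem:ode}
Consider a system $\dot z^a=f^a(t,z,w)$, $z^a(0)=z^a_0(w)$, depending on graded parameters $w$, where $f^a$ and $z_0^a$ are homogeneous of the same degree as $z^a$. Setting all variables of non-zero degree equal to zero gives an ordinary system. If the latter has a solution on $[0,1]$ for the parameter value $w_0$, then the graded system has a unique solution on $[0,1]$ for $w$ near $w_0$.
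\end{lemma}

\begin{proof}
Expand $z$ in the parameters of non-zero degree. The terms of order zero solve the ordinary system. For $l\geq1$, the finitely many coefficients of order $l$ solve an inhomogeneous linear system determined by the lower orders.
\end{proof}

Now let $(\cM,Q)$ be a DG manifold. Its \textbf{zero locus} is the closed set
\[Z=\{p\in M:(Qf)(p)=0\text{ for all }f\}.\]
For $p\in Z$, the fibre $\cE|_p$ of a DG vector bundle is a cochain complex. In particular we have the \textbf{tangent complex} $(T_p\cM,\delta_p)$, and $d_p(Qf)=\pm\delta_p^\vee(d_pf)$.

\begin{lemma}\label{lem:acyclic}
\begin{enumerate}
\item If $p\notin Z$, the stalk at $p$ of any DG vector bundle is acyclic.
\item If $p\in Z$, a morphism of DG vector bundles which is a quasi-isomorphism on the fibres at $p$ is a quasi-isomorphism on the stalks at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $f$ of degree $-1$ with $Qf$ invertible near $p$. Then $Q(f/Qf)=1$, so multiplication by $f/Qf$ is a contraction.

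(2) The cone has acyclic fibre at $p$. Extend a contraction of this fibre to an $\cA$-linear endomorphism $h$ of degree $-1$. Then $[Q,h]$ is a null-homotopic $\cA$-linear cochain map which equals the identity at $p$. It is therefore invertible near $p$, and the stalk of the cone is acyclic.
\end{proof}

The homogeneous components of a DG vector bundle $\cE$ are fine sheaves, and $M$ has finite cohomological dimension. By Lemma~\ref{lem:acyclic}(1), the cohomology sheaves $\cH^j(\cE)$ are supported on $Z$. Hence there is a natural spectral sequence with finitely many non-zero columns,
\begin{equation}\label{eq:ss}
E_2^{k,j}=H^k(Z;\cH^j(\cE))\Longrightarrow H^{k+j}(\Gamma(\cE)).
\end{equation}

Let $\cC_{\cM}=S^2(T^\vee\cM)\otimes T\cM$, with differential $\cL_Q$. Affine connections form an affine space over the sections of $\cC_\cM$ of degree $0$. The \textbf{Atiyah cocycle} of $\nabla$ is $\At^\nabla=\cL_Q\nabla$, that is,
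\[\At^\nabla(X,Y)=[Q,\nabla_XY]-\nabla_{[Q,X]}Y-(-1)^{|X|}\nabla_X[Q,Y].\]
Its class $\alpha_\cM\in H^1(\Gamma(\cC_\cM))$ is the \textbf{Atiyah class}. It is independent of $\nabla$, and it vanishes if and only if an invariant connection exists \cite{MSX}. Allowing torsion would change nothing, since subtracting half the torsion from an invariant connection leaves it invariant.

Rewriting each bracket by means of torsion-freeness gives
\begin{equation}\label{eq:killing}
\At^\nabla(X,Y)=R(Q,X)Y+(-1)^{|X|+|Y|}\big(\nabla_X\nabla_YQ-\nabla_{\nabla_XY}Q\big),
\end{equation}
where $R$ is the curvature of $\nabla$.

\section{The Atiyah class and clean intersection}\label{sec:local}

Let $\cJ\subset\cA$ be the ideal generated by all functions $Qf$. In coordinates $z^a$ it is generated by the components $Qz^a$ of $Q$, so it is the ideal of the intersection of $Q$ with the zero section of $T[1]\cM$. We say that $Q$ is \textbf{clean} at $p\in Z$ if $\cJ$ is generated near $p$ by homogeneous functions whose differentials at $p$ are linearly independent. We say that $Q$ is clean if this holds at every point of $Z$.

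For $(E[-1],\iota_s)$, the ideal $\cJ$ is generated by the components of $s$. By the local normal form in \cite[Section~3.1]{Seol}, $Q$ is then clean if and only if $s$ meets the zero section cleanly.

\begin{theorem}\label{thm:local}
Let $(\cM,Q)$ be a DG manifold and let $p\in Z$. The following are equivalent.
\begin{enumerate}
\item The Atiyah class vanishes on a neighbourhood of $p$.
\item The vector field $Q$ is clean at $p$.
\item There are coordinates $(u,v,y)$ centred at $p$ in which $Q=\sum_iv^i\,\partial/\partial u^i$.
\end{enumerate}
\end{theorem}

By linear algebra, (3) holds as soon as $Q$ is linear in some coordinates centred at $p$. We call a chart as in (3) a \textbf{linear chart}.

\subsection{Splitting off contractible factors}

\begin{lemma}\label{lem:split}
Let $p\in Z$. Let $u^1,\dots,u^r$ be homogeneous functions vanishing at $p$, and suppose that the functions $v^i=Qu^i$ have linearly independent differentials at $p$. Then these functions extend to coordinates $(u,v,y)$ centred at $p$ in which
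\begin{equation}\label{eq:split}
Q=\sum_iv^i\frac{\partial}{\partial u^i}+Q',\qquad Q'=\sum_a q^a(y)\frac{\partial}{\partial y^a}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $\delta_p^\vee$ to a linear relation among the $d_pu^i$ and $d_pv^i$ shows that they are independent. Complete them to coordinates $(u,v,x)$ centred at $p$. Put
\[\kappa=\sum_iu^i\frac{\partial}{\partial v^i},\qquad\epsilon=[Q,\kappa].\]
Then $[Q,\epsilon]=0$, and
\[\epsilon u^i=u^i,\qquad\epsilon v^i=v^i,\qquad \epsilon x^a=g^a(u,v,x),\]
where $g^a=\kappa(Qx^a)$ lies in the ideal generated by the $u^i$. In particular $\lambda^{-1}g^a(\lambda u,\lambda v,x)$ is smooth at $\lambda=0$. By Lemma~\ref{lem:ode}, the system
\[\frac{dx_\lambda}{d\lambda}=\lambda^{-1}g(\lambda u,\lambda v,x_\lambda),\qquad x_0=y,\]
has a solution $x_\lambda(u,v,y)$ for $\lambda\in[0,1]$ near the origin. Uniqueness gives
\[x_\lambda(u,v,y)=x_1(\lambda u,\lambda v,y),\qquad x_1(0,0,y)=y.\]
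Thus $(u,v,y)\mapsto(u,v,x_1)$ is a change of coordinates. Differentiating the first identity at $\lambda=1$ shows that, in the new coordinates,
\begin{equation}\label{eq:euler}
\epsilon=\sum_i\Big(u^i\frac{\partial}{\partial u^i}+v^i\frac{\partial}{\partial v^i}\Big).
\end{equation}
Now $\epsilon(Qy^a)=Q(\epsilon y^a)=0$. Hence $Qy^a$ is unchanged by rescaling $(u,v)$, and so it depends on $y$ alone.
\end{proof}

We denote by $\cM'$ the factor with coordinates $y$ and vector field $Q'$. The inclusion $\cM'\to\cM$ as $\{u=v=0\}$ and the projection $\cM\to\cM'$ are germs of DG morphisms, and both are quasi-isomorphisms on tangent complexes. We may always take $r=\rank\delta_p$. Then $Q'$ has zero linear part at $p$, and we call $\cM'$ a \textbf{minimal factor} at $p$.

\subsection{Illustration of the proof}
The main implication in Theorem~\ref{thm:local} is (1)$\Rightarrow$(3). Consider first $(E[-1],\iota_s)$. By \cite[Section~3.3]{Seol}, an invariant connection amounts to an equation $\nabla\nabla s+\beta s=0$, with $\beta$ a tensor. Along the geodesic $t\mapsto\exp_p(tw)$ issuing from a zero $p$ of $s$, this is a linear equation of second order with initial data $0$ and $Ds_p(w)$. Therefore $s(\exp_pw)=P(w)Ds_p(w)$, where $P(w)$ is a fundamental solution with $P(0)=\id$. In normal coordinates and in the frame $P$, the section $s$ is linear.

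In general we use geodesics in all graded directions, and $Q$ takes the place of $s$.

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}[Proof of \textup{(3)}$\Rightarrow$\textup{(1)} and \textup{(3)}$\Rightarrow$\textup{(2)}]
The flat connection of a linear chart is invariant, and in such a chart $\cJ$ is generated by the $v^i$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}$\Rightarrow$\textup{(3)}]
Choose a splitting \eqref{eq:split} with $\cM'$ minimal. Then $\cJ$ is generated by the $v^i$ and $q^a$, and $d_pq^a=0$. So the differentials at $p$ of elements of $\cJ$ form the span of the $d_pv^i$.

Let $f$ be a system of generators of $\cJ$ with independent differentials at $p$. Then $v=Pf$ for a square matrix $P$ which is invertible at $p$. Hence the $v^i$ generate $\cJ$ near $p$. Each $q^a$ therefore lies in the ideal $(v)$ and is independent of $v$, which forces $q^a=0$.
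\end{proof}

\begin{proof}[Proof of \textup{(1)}$\Rightarrow$\textup{(3)}]
Let $\nabla$ be an invariant connection near $p$, and let $z^a$ be coordinates centred at $p$. Let $\cV$ be $T_p\cM$ regarded as a graded manifold, with linear coordinates $w^a$. It carries the linear part of $Q$, namely the vector field $Q_1$ with
\[Q_1w^a=\sum_bw^b\,\frac{\partial(Qz^a)}{\partial z^b}(p).\]
By Lemma~\ref{lem:ode} there is a morphism $\gamma\colon[0,1]\times\cV\to\cM$, defined near $w=0$, whose velocity $\dot\gamma=\gamma_*\partial_t$ satisfies
\[\nabla_t\dot\gamma=0,\qquad \gamma^a|_{t=0}=0,\qquad\dot\gamma^a|_{t=0}=w^a.\]
Here $\gamma^a=\gamma^*z^a$, and $\nabla$ also denotes the induced connection on $\gamma^*T\cM$.

We compare the two sections $\gamma_*Q_1$ and $\gamma^*Q$ of $\gamma^*T\cM$. Since $[Q_1,\partial_t]=0$ and $\nabla$ is torsion-free,
\[\nabla_t\nabla_t(\gamma_*Q_1)=\nabla_t\nabla_{Q_1}\dot\gamma=R(\dot\gamma,\gamma_*Q_1)\dot\gamma.\]
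Next, pull back the tensor identity \eqref{eq:killing} and evaluate it on $(\dot\gamma,\dot\gamma)$. Since $\At^\nabla=0$ and $\nabla_t\dot\gamma=0$, we obtain
\[\nabla_t\nabla_t(\gamma^*Q)=R(\dot\gamma,\gamma^*Q)\dot\gamma.\]
So both sections solve the Jacobi equation. Their components are $Q_1\gamma^a$ and $\gamma^*(Qz^a)$ respectively. Both vanish at $t=0$, the second because $p\in Z$. Both have $t$-derivative $Q_1w^a$ at $t=0$. By uniqueness in Lemma~\ref{lem:ode}, the two sections are equal.

It follows that $\exp_p=\gamma|_{t=1}$ intertwines $Q_1$ and $Q$. Since $\gamma^a=tw^a+O(w^2)$, its tangent map at the origin is the identity. Hence $\exp_p$ is a chart in which $Q$ is linear.
\end{proof}

\begin{remark}\label{rem:complex}
Real coefficients are essential. Let $L$ be a nowhere vanishing complex vector field on $\RR^2$, spanning $V\subset T_\CC\RR^2$. The homological vector field of $V[1]$ is $\theta L$, and it is clean.

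If its Atiyah class vanishes near $0$, then by \cite{CXX} the Bott connection on $T_\CC\RR^2/V$ extends to a connection whose curvature is annihilated by $L$. In dimension two this connection is flat. A non-zero parallel section of the dual bundle is a $1$-form $\mu$ with $\iota_L\mu=0$ and $\iota_Ld\mu=0$. So $\mu=dz$, with $Lz=0$ and $dz\ne0$. Nirenberg \cite{Nir} constructed vector fields $L$ for which no such $z$ exists near $0$.
\end{remark}

\section{Invariance under weak equivalences}\label{sec:invariance}

A morphism of DG manifolds $\Phi\colon\cN\to\cM$ restricts to a map of zero loci $\varphi\colon Z_\cN\to Z_\cM$. We call $\Phi$ \textbf{\'etale} at $q\in Z_\cN$ if $T_q\Phi$ is a quasi-isomorphism. We call $\Phi$ a \textbf{weak equivalence} if it is \'etale at every point of $Z_\cN$ and $\varphi$ is a locally trivial fibration with contractible fibres. For example, $\varphi$ may be a homeomorphism.

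Put $\cC_\Phi=S^2(T^\vee\cN)\otimes\Phi^*T\cM$. Composition with $T\Phi$ defines morphisms of DG vector bundles
\[\cC_\cN\xrightarrow{\ a\ }\cC_\Phi\xleftarrow{\ b\ }\Phi^*\cC_\cM.\]

\begin{theorem}\label{thm:invariance}
Let $\Phi\colon\cN\to\cM$ be a weak equivalence. For every DG vector bundle $\cE$ over $\cM$, the map $\Gamma(\cE)\to\Gamma(\Phi^*\cE)$ is a quasi-isomorphism. The maps $a$ and $b\circ\Phi^*$ are quasi-isomorphisms on global sections, and
\[a(\alpha_\cN)=b(\Phi^*\alpha_\cM).\]
\end{theorem}

The proof begins with a Poincar\'e lemma with coefficients.

\begin{lemma}\label{lem:poincare}
In the coordinates \eqref{eq:split}, the restriction map $\cE_p\to(\cE|_{\cM'})_p$ is a quasi-isomorphism for every DG vector bundle $\cE$.
\end{lemma}

\begin{proof}
The ideal $\cI=(u,v)$ is stable under $Q$, and we must show that $(\cI\cE)_p$ is acyclic. In the present coordinates let $\kappa=\sum u^i\partial/\partial v^i$, so that $[Q,\kappa]$ is the vector field $\epsilon$ of \eqref{eq:euler}.

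Choose a homogeneous frame $e$ of $\cE$, and let $\hat\kappa$ act by $\kappa$ on coefficients. Then $\hat\epsilon=[Q,\hat\kappa]$ is a cochain map satisfying the Leibniz rule over $\epsilon$. Both $\hat\kappa$ and $\hat\epsilon$ map $\cE$ into $\cI\cE$. Thus $\hat\epsilon e=Ae$ for a matrix $A$ with entries in $\cI$. Solve
\[\frac{dg_\lambda}{d\lambda}=-g_\lambda\,\lambda^{-1}A(\lambda u,\lambda v,y),\qquad g_0=\id.\]
As in Lemma~\ref{lem:split}, we have $g_\lambda(u,v,y)=g_1(\lambda u,\lambda v,y)$. Hence $\epsilon g_1=-g_1A$, and $g_1e$ is a frame annihilated by $\hat\epsilon$.

In this frame $\hat\epsilon$ acts by $\epsilon$ on coefficients. On $\cI_p$ the operator $\epsilon$ is bijective, with inverse
\[f\longmapsto\int_0^1f(\lambda u,\lambda v,y)\,\frac{d\lambda}{\lambda}.\]
So $(\cI\cE)_p$ has a null-homotopic automorphism, and it is acyclic.
\end{proof}

\begin{proposition}\label{prop:etale}
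Suppose that $\Phi$ is \'etale at $q$, and let $p=\varphi(q)$. Then $\Phi$ induces an isomorphism between minimal factors at $q$ and $p$. The maps $\cE_p\to(\Phi^*\cE)_q$, for all DG vector bundles $\cE$, and the stalks of $a$ and $b$ at $q$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
Choose minimal factors, with inclusion $i\colon\cN'\to\cN$ and projection $r\colon\cM\to\cM'$. The composite $r\Phi i$ is a quasi-isomorphism between tangent complexes with zero differential. By the inverse function theorem it is an isomorphism of germs.

Thus $j=\Phi i(r\Phi i)^{-1}$ is a DG section of $r$. In the coordinates \eqref{eq:split} on $\cM$, set $\tilde u=u-r^*j^*u$. Then $Q\tilde u=v-r^*j^*v$. Hence $(\tilde u,Q\tilde u,y)$ is another coordinate system of the form \eqref{eq:split}, and in it $j$ is the inclusion of $\{\tilde u=Q\tilde u=0\}$. By Lemma~\ref{lem:poincare}, the second arrow and the composite in
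\[\cE_p\longrightarrow(\Phi^*\cE)_q\longrightarrow(i^*\Phi^*\cE)_q\]
are quasi-isomorphisms. So is the first arrow.

Finally, $a$ and $b$ are quasi-isomorphisms on the fibres at $q$ by the K\"unneth formula, and Lemma~\ref{lem:acyclic}(2) applies.
\end{proof}

Given connections on $\cN$ and $\cM$, the \textbf{second fundamental form} of $\Phi$ is the section of $\cC_\Phi$ of degree $0$ defined by
\[B_\Phi(X,Y)=(\Phi^*\nabla^\cM)_X(T\Phi\,Y)-T\Phi(\nabla^\cN_XY).\]
Since $T\Phi$ is a cochain map, the definitions give
\begin{align}
\cL_QB_\Phi&=b(\Phi^*\At^{\nabla^\cM})-a(\At^{\nabla^\cN}),\label{eq:natural}\\
B_{\Psi\circ\Phi}&=T\Psi\circ B_\Phi+(\Phi^*B_\Psi)(T\Phi\,\cdot,T\Phi\,\cdot).\label{eq:chain}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
By Proposition~\ref{prop:etale}, we have $\cH^j(\Phi^*\cE)\cong\varphi^{-1}\cH^j(\cE)$ on $Z_\cN$. Since $\varphi$ is a locally trivial fibration with contractible fibres, homotopy invariance of sheaf cohomology \cite[Section~2.7]{KS} gives
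\[H^k(Z_\cM;\cG)\cong H^k(Z_\cN;\varphi^{-1}\cG)\]
for every sheaf $\cG$. Comparing the spectral sequences \eqref{eq:ss} proves the first assertion. The same spectral sequence and Proposition~\ref{prop:etale} show that $a$ and $b$ are quasi-isomorphisms on global sections. The identity between the Atiyah classes follows from \eqref{eq:natural}.
\end{proof}

\begin{remark}
In positive amplitude no $u^i$ in \eqref{eq:split} has degree $0$. The zero locus then coincides locally with that of a minimal factor, so \'etale morphisms are local homeomorphisms on zero loci. The weak equivalences of \cite{BLX1}, which are \'etale and bijective on zero loci, are therefore covered by Theorem~\ref{thm:invariance}.

In other amplitudes a quasi-isomorphism of function algebras is not enough. The Cartan $3$-form gives one for $\mathfrak{su}(2)[1]\to\RR[3]$, and only the target has vanishing Atiyah class.
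\end{remark}

\section{The global obstructions}\label{sec:global}

Suppose that $Q$ is clean. Linear charts show that $Z$ is a submanifold of $M$ with $TZ=\ker(\delta|_{T^0})$, and that $\delta$ has locally constant rank in each degree along $Z$. They also show that
\[F=\delta(T^{-1})\subset TZ\]
is a foliation: it is spanned by the $\partial/\partial u^i$ with $u^i$ of degree $0$. The cohomology of the tangent complexes forms vector bundles $H^j$ over $Z$, and $H^0$ is the normal bundle $N=TZ/F$.

\subsection{The foliated model}

\begin{proposition}\label{prop:model}
If $Q$ is clean, there is a weak equivalence $\cN\to\cM$ such that $\cN$ has base manifold $Z$ and is covered by charts $(x,\theta,y)$ in which
\[Q=\sum_i\theta^i\frac{\partial}{\partial x^i},\qquad|x^i|=0,\quad|\theta^i|=1.\]
\end{proposition}

\begin{proof}
Identify $\cM$ with $\bigoplus_{j\neq0}E^j[-j]$, so that $T^j=E^j|_Z$. For every $j\ne0$ choose a subbundle $C^j\subset(T^j)^\vee$ complementary to the kernel of $\delta^\vee$. Extend it to a subbundle of $(E^j)^\vee$ over a neighbourhood of $Z$.

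Sections $u$ of the $C^j$ are functions on $\cM$. Let $\cI$ be the ideal generated by all such $u$ and all $Qu$. It is stable under $Q$. By the Leibniz rule, it is locally generated by the $u^i$ and $Qu^i$, where the $u^i$ run through frames of the $C^j$. The functions $Qu^i$ have independent differentials along $Z$. By Lemma~\ref{lem:split}, $\cI$ therefore defines a DG submanifold $\cN$ of a neighbourhood of $Z$, which is locally the factor $\cM'$ in \eqref{eq:split}.

The base of $\cN$ contains $Z$ and has codimension $\rank(\delta|_{T^0})$ in $M$, as does $Z$. After shrinking the neighbourhood, it equals $Z$. So the inclusion of $\cN$ is a weak equivalence.

The only remaining component of the differential of the tangent complex of $\cN$ is a surjection $T^{-1}\cN\to F$. Apply Lemma~\ref{lem:split} to $\cN$ and to coordinates $x^i$ along the leaves of $F$. The resulting factor is a minimal factor of $\cM$. Its vector field is zero, by the proof of (2)$\Rightarrow$(3) in Theorem~\ref{thm:local}.
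\end{proof}

\subsection{Projectable connections}
We continue to assume that $Q$ is clean. A \textbf{projection} at $p\in Z$ is a germ of DG morphism $r\colon\cM\to\cS$, \'etale at $p$, where $\cS$ has zero homological vector field. A \textbf{slice} through $p$ is an \'etale germ $i\colon\cS'\to\cM$, where again $\cS'$ has zero vector field. In a linear chart, $(u,v,y)\mapsto y$ is a projection at every point of $Z$, and there is a slice through each of these points. We regard $\cS$ as a local leaf space.

Every composite $ri$ is an isomorphism of germs. Two projections $r,\tilde r$ at $p$ thus determine a \textbf{transition map} $(\tilde ri)(ri)^{-1}$ between their targets. It does not depend on $i$, because $r^*$ and $\tilde r^*$ identify the functions on the targets with the cohomology of $\cA_p$, by Proposition~\ref{prop:etale}. The same proposition identifies the sheaf
\[\cH^j:=\cH^j(\cC_\cM)\]
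with the sheaf of symmetric $(1,2)$-tensors of degree $j$ on the local leaf spaces.

A \textbf{projectable connection} is a family of affine connections on the local leaf spaces which is preserved by the transition maps. Local projectable connections form a torsor under $\cH^0$. We call its class in $H^1(Z;\cH^0)$ the \textbf{Molino class}. For $\cM=F[1]$ it is the classical one.

\begin{lemma}\label{lem:induced}
An invariant connection $\nabla$ on an open subset of $\cM$ induces a projectable connection. If $ri=\id$, the induced connection on $\cS$ is $Tr\circ(i^*\nabla)\circ Ti$. Adding a cocycle $c$ of degree $0$ to $\nabla$ changes the induced connection by the class of $c$ in $\cH^0$.
\end{lemma}

\begin{proof}
Let $r$ be a projection. For any connection on $\cS$, the form $B_r$ is closed by \eqref{eq:natural}. Changing that connection by a tensor $c'$ changes $B_r$ by $b(r^*c')$. By Proposition~\ref{prop:etale}, there is therefore a unique germ of connection on $\cS$ for which $B_r$ is exact. It has the same property at all nearby points of $Z$. Likewise, on each slice there is a unique germ of connection for which $B_i$ is exact.

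By \eqref{eq:chain}, the form $B_{ri}$ is then exact. It lies in a complex with zero differential, so it vanishes. Thus every $ri$ preserves the connections, and so does every transition map.

If $ri=\id$, the exact tensor $Tr\circ B_i$ vanishes for the same reason, which gives the formula. The last assertion follows from the formula.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:global}
Let $(\cM,Q)$ be a DG manifold. If $\alpha_\cM=0$, then $Q$ is clean. Suppose conversely that $Q$ is clean.
\begin{enumerate}
\item There are canonical classes $o_k$, for $1\leq k\leq\dim Z$, such that $\alpha_\cM=0$ if and only if they all vanish. The class $o_k$ is defined once the preceding ones vanish, and it lies in a subquotient of $H^k(Z;\cH^{1-k})$.
\item Up to sign, $o_1$ is the Molino class.
\item If $F=0$, then $\alpha_\cM=0$, and $\cM$ is weakly equivalent to a DG manifold with zero homological vector field.
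\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:local}.

(1) The spectral sequence \eqref{eq:ss} gives a finite filtration of $H^1(\Gamma(\cC_\cM))$ with subquotients $E_\infty^{k,1-k}$, for $0\le k\le\dim Z$. The image of $\alpha_\cM$ in $E_\infty^{0,1}\subset H^0(Z;\cH^1)$ is its family of germs, which is zero by Theorem~\ref{thm:local}. Define $o_k$ to be its successive images in $E_\infty^{k,1-k}$.

(2) No differential enters the column $k=1$, so $E^{1,0}_\infty\subset H^1(Z;\cH^0)$. Choose a connection $\nabla$ on $\cM$ and invariant connections $\nabla_l$ on the members of an open cover. On the $l$-th member, $\At^\nabla=\cL_Q(\nabla-\nabla_l)$. Hence $o_1$ is represented, up to sign, by the \v{C}ech cocycle formed by the classes of $\nabla_l-\nabla_m$ in $\cH^0$. By Lemma~\ref{lem:induced}, this cocycle represents the Molino class.

(3) If $F=0$, the model $\cN$ of Proposition~\ref{prop:model} has zero vector field. So $\alpha_\cN=0$, and $\alpha_\cM=0$ by Theorem~\ref{thm:invariance}.
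\end{proof}

Singular foliations give a first application in negative amplitude. By \cite{LLS}, a singular foliation $\cF$ with a finite resolution by vector bundles underlies a DG manifold, its \emph{universal Lie $\infty$-algebroid}. This DG manifold has $Z=M$, and its tangent complex gives an exact sequence of sheaves of sections
\[0\to T^{-n}\to\dots\to T^{-1}\to\cF\to0.\]

\begin{corollary}
The Atiyah class of the universal Lie $\infty$-algebroid of $\cF$ vanishes if and only if $\cF$ is a regular foliation admitting a projectable connection.
\end{corollary}

\begin{proof}
If the class vanishes, then $Q$ is clean. So $\delta$ has locally constant rank and $\cF$ is regular.

Now suppose that $\cF$ is regular, with tangent bundle $F$. The resolution then splits, so the anchor defines a weak equivalence onto $F[1]$. For $F[1]$ we have $\cH^j=0$ when $j\neq0$, and only $o_1$ remains. Apply Theorems~\ref{thm:invariance} and~\ref{thm:global}.
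\end{proof}

\section{The case of Lie algebroids}\label{sec:algebroid}

We now make the higher obstructions explicit. The computation is the same for a class of DG manifolds which includes the clean Lie algebroids.

\subsection{Tangent cohomology in two degrees}
Fix $n\geq1$. Suppose that $Q$ is clean and that $H^j=0$ for $j\neq0,-n$. Put $K=H^{-n}$.

The model $\cN$ of Proposition~\ref{prop:model} has coordinates of degree $0$, coordinates $\theta^i$ of degree $1$, and further coordinates $k^a$ of degree $n$. The functions $f\in C^\infty(Z)$ and $Qf$ generate the leafwise de Rham algebra $(\Omega(F),d_F)$. The quotient of the functions of degree $n$ by $\Omega^n(F)$ is $\Gamma(K^\vee)$. Splitting this quotient identifies $\cN$ with $F[1]\oplus K[n]$.

Since $\cJ=(\theta)$, the vector field $Q$ maps $\Gamma(K^\vee)$ into $\Omega^1(F;K^\vee)\oplus\Omega^{n+1}(F)$. Therefore
\begin{equation}\label{eq:twostage}
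Q=Q_0+\iota_\omega,
\end{equation}
where $Q_0$ is given by $d_F$ and an $F$-connection on $K$, and $\omega\in\Omega^{n+1}(F;K)$. Here $\iota_\eta=\sum_a\eta^a\,\partial/\partial k^a$ for $\eta\in\Omega(F;K)$. The equation $Q^2=0$ says that the connection is flat and that $\omega$ is closed.

For a flat $F$-bundle $W$, write $W_\bas$ for its sheaf of flat sections, so that $H^\bullet(F;W)=H^\bullet(Z;W_\bas)$. The class $[\omega]\in H^{n+1}(F;K)$ does not depend on the splitting.

The local leaf spaces are the graded manifolds $K[n]$ over local transversals of $F$. Let $t^i$ be coordinates on a transversal, and put $\partial_i=\partial/\partial t^i$. For degree reasons, a connection on $K[n]$ is given by
\[\nabla_{\partial_i}\partial_j=\sum_l\Gamma_{ij}^l\partial_l+\iota_{B_{ij}k},\qquad \nabla_{\partial_i}\iota_\sigma=\iota_{\partial_i\sigma+A_i\sigma},\qquad\nabla_{\iota_\sigma}\iota_{\sigma'}=0,\]
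where $\sigma,\sigma'$ are sections of $K$, and $A_i$ and $B_{ij}=B_{ji}$ are endomorphisms of $K$ depending on $t$. These data and their transformation laws do not depend on $n\neq0$. For $n=-1$ they are the triples $(\nabla^E,\nabla^M,\beta)$ of \cite[Section~3.3]{Seol}.

The \textbf{Hessian} of the connection is the operator $D\sigma=\cL_{\iota_\sigma}\nabla$. Explicitly,
\begin{equation}\label{eq:hessian}
(D\sigma)_{ij}=\partial_i\partial_j\sigma-\sum_l\Gamma^l_{ij}\partial_l\sigma+A_i\partial_j\sigma+A_j\partial_i\sigma+B_{ij}\sigma.
\end{equation}
A projectable connection thus defines a morphism of sheaves $D\colon K_\bas\to(S^2N^\vee\otimes K)_\bas$, and hence a map on leafwise cohomology.

\begin{theorem}\label{thm:twostage}
In the situation above, $\alpha_\cM=0$ if and only if there is a projectable connection whose Hessian satisfies
\[D[\omega]=0\quad\text{in }H^{n+1}(F;S^2N^\vee\otimes K).\]
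\end{theorem}

\begin{proof}
By Theorem~\ref{thm:invariance} we may work on $\cN$. Grade all objects by their \emph{weight} under rescaling of $K$. Thus $k^a$ and $dk^a$ have weight $1$, and $\partial/\partial k^a$ has weight $-1$. In \eqref{eq:twostage}, $Q_0$ has weight $0$ and $\iota_\omega$ has weight $-1$.

Let $\cC^{(w)}$ be the part of $\cC_\cN$ of weight $w$. It is zero for $w<-1$, and it is a complex under $\cL_{Q_0}$. In foliation charts, with a flat frame of $K$, we have $Q_0=\sum\theta^i\partial/\partial x^i$. By Proposition~\ref{prop:etale}, the cohomology sheaves of $\cC^{(w)}$ consist of the tensors of weight $w$ on the local leaf spaces. They are therefore concentrated in degree $nw$. For $w=-1$ the cohomology sheaf is $(S^2N^\vee\otimes K)_\bas$.

\emph{Step 1: reduction to weight zero.}
Connections of weight $0$ exist, by a partition of unity. So every connection can be written as
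\[\nabla=\nabla^{(0)}+\sum_{w\neq0}c^{(w)},\]
with $\nabla^{(0)}$ a connection of weight $0$ and $c^{(w)}\in\Gamma(\cC^{(w)})$ of degree $0$. A monomial tensor of weight $w$ has degree at least $nw$, unless it contains some $\partial/\partial\theta^i$, in which case its degree is at least $nw-1$. Hence $c^{(w)}=0$ for $w\geq2$, and locally $c^{(1)}=\sum_i\phi^i\otimes\partial/\partial\theta^i$.

Suppose that $\nabla$ is invariant. The part of weight $1$ in $\cL_Q\nabla=0$ is $\cL_{Q_0}c^{(1)}=0$. The coefficient of $\partial/\partial x^i$ in $\cL_{Q_0}c^{(1)}$ is $\pm\phi^i$, so $c^{(1)}=0$. The remaining equations are
\[\cL_{Q_0}\nabla^{(0)}=0,\qquad\cL_{\iota_\omega}\nabla^{(0)}+\cL_{Q_0}c^{(-1)}=0.\]
Conversely, any solution of these two equations gives an invariant connection. Thus $\alpha_\cN=0$ if and only if there is a $Q_0$-invariant connection $\nabla^{(0)}$ of weight $0$ for which $\cL_{\iota_\omega}\nabla^{(0)}$ is exact in $\Gamma(\cC^{(-1)})$.

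\emph{Step 2: such connections induce all projectable connections.}
By Lemma~\ref{lem:induced}, a $Q_0$-invariant connection $\nabla^{(0)}$ induces a projectable connection. Conversely, a projectable connection lifts locally to a $Q_0$-invariant connection of weight $0$, by taking its product with the flat connection in $(x,\theta)$.

By Lemma~\ref{lem:induced} again, the local lifts form a torsor under the sheaf of coboundaries of degree $0$ in $\cC^{(0)}$. The complex $\cC^{(0)}$ begins in degree $-1$ and is exact there. So this sheaf of coboundaries is isomorphic to a fine sheaf, and the torsor has a global section.

\emph{Step 3: the remaining class.}
Fix $\nabla^{(0)}$ as in Step 2, and let $D$ be the Hessian of the projectable connection it induces. Since $[Q_0,\iota_\eta]=\iota_{d_F\eta}$, the formula $\eta\mapsto\cL_{\iota_\eta}\nabla^{(0)}$ defines a morphism of complexes of fine sheaves
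\[\Omega(F;K)[n]\longrightarrow\cC^{(-1)}.\]
Each complex has a single cohomology sheaf, in degree $-n$.

If $\sigma$ is a flat section of $K$, then $\iota_\sigma$ is tangent to the slices $\{x=\text{const},\ \theta=0\}$ and descends to the local leaf space. By the formula in Lemma~\ref{lem:induced}, the induced map on cohomology sheaves is $\sigma\mapsto D\sigma$. By naturality of the hypercohomology spectral sequence, the class of $\cL_{\iota_\omega}\nabla^{(0)}$ in
\[H^1(\Gamma(\cC^{(-1)}))\cong H^{n+1}(F;S^2N^\vee\otimes K)\]
is $D[\omega]$. Together with Steps 1 and 2, this proves the theorem.
\end{proof}

\begin{theorem}\label{thm:algebroid}
Let $A$ be a Lie algebroid with anchor $\rho$. The Atiyah class of $A[1]$ vanishes if and only if the following conditions hold.
\begin{enumerate}
\item The anchor has locally constant rank, and $K=\ker\rho$ is a bundle of abelian Lie algebras.
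\item With $F=\rho(A)$, some projectable connection on $K[1]$ has a Hessian which annihilates the class $[\omega]\in H^2(F;K)$ of the extension $0\to K\to A\to F\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $Z=M$. A linear chart identifies $A$ locally with the product of a tangent bundle and a bundle of abelian Lie algebras. So cleanness implies (1).

Conversely, assume (1), and choose a splitting $A\cong F\oplus K$. The Chevalley--Eilenberg differential then has the form \eqref{eq:twostage} with $n=1$, and $\omega$ is the curvature of the splitting up to sign. In particular $\cJ$ is generated by $\Gamma(F^\vee)$, so $Q$ is clean. Theorems~\ref{thm:global} and~\ref{thm:twostage} complete the proof.
\end{proof}

\subsection{Periods}
Return to the situation of Theorem~\ref{thm:twostage}. Suppose that the leaves of $F$ are the fibres of a proper submersion $\pi\colon Z\to P$. Suppose also that $K$, as a flat $F$-bundle, is the pullback of a bundle $K_P$; this is automatic when the leaves are simply connected.

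The real cohomology groups of the leaves in degree $n+1$ form a flat bundle $\ell$ over $P$, and
\[H^{n+1}(F;\pi^*W)=\Gamma(P;\ell\otimes W)\]
for every vector bundle $W$ over $P$. So $[\omega]$ becomes a section $s$ of $\ell\otimes K_P$, which we call the \textbf{period section}.

\begin{corollary}\label{cor:period}
If $\ell$ has rank one, then $\alpha_\cM=0$ if and only if the period section meets the zero section cleanly.
\end{corollary}

\begin{proof}
Projectable connections are now connections on the graded manifold $K_P[n]$. Since $\ell$ is a flat line bundle, these correspond bijectively to connections on $(\ell\otimes K_P)[-1]$, with the same coefficients $\Gamma$, $A$ and $B$.

In a flat frame of $\ell$, the class $D[\omega]$ is obtained by applying \eqref{eq:hessian} to $s$. This is the Atiyah cocycle of the DG manifold $((\ell\otimes K_P)[-1],\iota_s)$ of amplitude $+1$. By Seol's theorem, or by Theorem~\ref{thm:global}(3), it vanishes for some connection if and only if $s$ is clean.
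\end{proof}

\begin{example}\label{ex:sphere}
Let $k\geq2$, and foliate $S^k\times\RR$ by the spheres $S^k\times\{t\}$. Let $\cM=F[1]\times\RR[k-1]$, with fibre coordinate $b$ of degree $k-1$, and set
\[Q=d_F+f(t)\,\mathrm{vol}_{S^k}\frac{\partial}{\partial b}.\]
For every $f$, this DG manifold is clean and has a projectable connection, so $o_1=0$. The only non-zero sheaf $\cH^j$ with $j<0$ is $\cH^{1-k}$.

By Corollary~\ref{cor:period}, $\alpha_\cM=0$ if and only if $f$ is identically zero or has only simple zeros. For $f(t)=t^2$, the first non-zero obstruction is therefore $o_k$.
\end{example}

Finally, let $M$ be a Poisson manifold whose symplectic leaves are the fibres of a proper submersion $M\to P$, and suppose that the leaves have second Betti number $1$. The leafwise symplectic class orients $\ell$, and the integral classes then give a flat trivialisation of $\ell$. In this trivialisation the symplectic class is a function on $P$, the \textbf{symplectic area}.

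\begin{corollary}
The Atiyah class of $T^\vee[1]M$ vanishes if and only if the symplectic area is a Morse--Bott function on $P$.
\end{corollary}

\begin{proof}
The cotangent Lie algebroid of a regular Poisson manifold has abelian isotropy $K=N^\vee$, which here is the pullback of $T^\vee P$. Up to sign, its extension class is the transverse derivative of the leafwise symplectic class \cite{CF}. So the period section is, up to sign, the differential of the area. The differential of a function meets the zero section cleanly exactly when the function is Morse--Bott. Apply Corollary~\ref{cor:period}.
\end{proof}

\end{document}
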